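\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\mt}{\widetilde M}
\newcommand{\ft}{\widetilde f}
\newcommand{\cW}{\mathcal W}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\cu}{\mathrm{cu}}

\title[Coherent partial hyperbolicity in dimension $3$]{A short proof of the classification of coherent partially hyperbolic diffeomorphisms homotopic to the identity on hyperbolic and Seifert $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

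\begin{document}

\begin{abstract}
Barthelm\'e, Fenley, Frankel and Potrie proved that a dynamically coherent partially hyperbolic diffeomorphism homotopic to the identity on a closed hyperbolic or Seifert $3$-manifold has an iterate that is a discretized Anosov flow. We give a short proof of this and of the general dichotomy behind it, which we obtain without their minimality hypothesis. A parity count in center-stable leaves replaces the analysis of axes and perfect fits. The Jordan curve theorem on the sphere at infinity replaces regulating pseudo-Anosov flows.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected $3$-manifold. A $C^1$-diffeomorphism $f\colon M\to M$ is \emph{partially hyperbolic} if $TM$ is a sum of three continuous invariant line fields
\[ TM=E^{\mathrm s}\oplus E^{\mathrm c}\oplus E^{\mathrm u}, \]
such that some iterate contracts $E^{\mathrm s}$, expands $E^{\mathrm u}$, and stretches $E^{\mathrm c}$ at each point by an intermediate factor. The basic examples in the homotopy class of the identity are the \emph{discretized Anosov flows}. These are the partially hyperbolic maps $x\mapsto\Phi_{\tau(x)}(x)$, with $\Phi$ a topological Anosov flow and $\tau$ continuous and positive. The conjectures of Pujals and of Hertz--Hertz--Ures ask to what extent there are others.

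\subsection{Homotopy and integrability}
We call $f$ \emph{dynamically coherent} if it preserves foliations $\cW^{\cs}$ and $\cW^{\cu}$ tangent to $E^{\mathrm s}\oplus E^{\mathrm c}$ and $E^{\mathrm c}\oplus E^{\mathrm u}$. A \emph{good lift} of $f$ is a lift $\ft$ to the universal cover $\mt$ that commutes with the deck group. Lifting a homotopy from the identity to $f$ produces one. A foliation is \emph{$\R$-covered} if the leaf space of its lift to $\mt$ is a line, and \emph{uniform} if the Hausdorff distance between any two lifted leaves is finite.

\subsection{Results}
We reprove the three main theorems of \cite{BFFP}.

\begin{thmintro}[Seifert manifolds]\label{A}
A dynamically coherent partially hyperbolic diffeomorphism of a closed Seifert $3$-manifold that is homotopic to the identity has an iterate which is a discretized Anosov flow.
\end{thmintro}

\begin{thmintro}[Hyperbolic manifolds]\label{B}
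Every dynamically coherent partially hyperbolic diffeomorphism of a closed hyperbolic $3$-manifold has an iterate which is a discretized Anosov flow.
\end{thmintro}

Both are deduced from a statement about arbitrary $3$-manifolds.

\begin{thmintro}\label{C}
Let $\ft$ be a good lift of a dynamically coherent partially hyperbolic diffeomorphism $f$ of a closed $3$-manifold. Then one of the following holds:
\begin{enumerate}[label=\rm(\roman*)]
\item $f$ is a discretized Anosov flow;
\item $\cW^{\cs}$ and $\cW^{\cu}$ are $\R$-covered and uniform, and $\ft$ translates both leaf spaces.
\end{enumerate}
\end{thmintro}

In \cite{BFFP}, Theorem~\ref{C} assumes that both foliations are $f$-minimal, meaning that they have no proper non-empty closed saturated $f$-invariant subset. Minimality then has to be established separately for hyperbolic and Seifert manifolds. Here that step disappears. We also do without Candel's uniformization, axes in non-Hausdorff leaf spaces, the graph transform, the classification in solvable manifolds, the horizontality and Euler class results of \cite{HaPS}, regulating pseudo-Anosov flows, and Lefschetz indices. The results we quote are collected in Appendix~\ref{app}. None is taken from \cite{BFFP}.

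\subsection{Remarks and references}
Work after \cite{BFFP} has aimed at removing dynamical coherence, see \cite{BFFP2,FP1}. The preprint \cite{FP2} shows, by a different and much longer argument, that chain-transitive systems on manifolds whose fundamental group has exponential growth are collapsed Anosov flows. It also announces a version without transitivity. We say nothing about incoherent systems.

Several ideas below are borrowed. The overall plan and \S\ref{ss.dicho} follow \cite[\S3]{BFFP}. Playing coarse contraction against coherence is the idea of \cite[\S4]{BFFP}, where it is carried out in periodic gaps of an axis. Lemma~\ref{l.holonomy} is the usual completeness argument for center arcs that do not grow, as in \cite{Zhang,BZ}, and the construction of the flow follows \cite[\S3.5]{BW}. Choosing a lift by a rotation number is from \cite[\S7]{BFFP}, and Lemma~\ref{l.nomeasure} adapts an argument of \cite[\S3]{BFFP}. In \S\ref{s.hyp}, the height function goes back to Thurston \cite{Th}, and the endpoint maps are modeled on those of quasigeodesic flows \cite{Cal06,Fr}. Their images form a \emph{zipper} in the sense of Calegari and Loukidou \cite{CL}, and the uniqueness of arcs in a zipper is their observation. To our knowledge, the parity argument of Lemma~\ref{l.parity}, its use in \S\ref{ss.returns}, and the application of zippers to this problem are new.

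\section{Outline and discussion}

\subsection{Setup}
Throughout, $f$ is dynamically coherent and $\ft$ is a good lift. Foliations are continuous, with $C^1$ leaves tangent to a continuous distribution. The stable and unstable foliations subfoliate $\cW^{\cs}$ and $\cW^{\cu}$, respectively \cite{HPS}. Center leaves are the components of intersections of center-stable and center-unstable leaves. We use a metric in which $Df|_{E^{\mathrm s}}$ and $Df^{-1}|_{E^{\mathrm u}}$ have norm at most $\lambda<1$.

Unless stated otherwise, \emph{all leaves are leaves in $\mt$}. We write $s(y)$, $c(y)$ and $L(y)$ for the stable, center and center-stable leaves through $y$, and $d$ for the distance in $\mt$. A leaf is \emph{fixed} if $\ft$ maps it to itself. Replacing $f$ by $f^{-1}$ exchanges the stable and unstable objects.

We often use that a locally bounded, deck-invariant function on a closed, deck-invariant subset of $\mt$ is bounded. For instance, $K_0=\sup_y d(y,\ft y)$ is finite.

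The following is the definition of \cite[Appendix G]{BFFP}, with distances measured between lifts to a common leaf.

\begin{definition}\label{d.anosov}
A continuous flow $\Phi$ generated by a continuous non-vanishing vector field is a \emph{topological Anosov flow} if it preserves the leaves of two topologically transverse $2$-dimensional foliations, called weak stable and weak unstable, with the following property. There is $\eps>0$ such that, for $x,y\in\mt$ in the same weak stable leaf,
\begin{enumerate}[label=(\arabic*)]
\item $d(\Phi_t x,\Phi_{h(t)}y)\to0$ as $t\to+\infty$, for some increasing homeomorphism $h$ of $\R$;
\item if $x,y$ lie on different orbits, then $\Phi_tx$ is more than $\eps$ away from the orbit of $y$ for some $t\le0$.
\end{enumerate}
The same is required in weak unstable leaves, with time reversed.
\end{definition}

\subsection{Outline of the paper}
In \S\ref{s.fol} we show that the union of the fixed center-stable leaves is closed, and that $\ft$ translates the leaf space if this union is empty. In \S\ref{s.center} we prove that every center leaf in a fixed center-stable leaf is fixed. By symmetry, the fixed center-stable leaves and the fixed center-unstable leaves then cover the same set. This set must be empty or everything, which gives Theorem~\ref{C} in \S\ref{s.C}.

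It remains to deal with translations. In a Seifert manifold we change the lift (\S\ref{s.seifert}). In a hyperbolic manifold the orbits of $\ft$ are quasigeodesics (\S\ref{s.hyp}). Unstable expansion allows only a discrete set of leaves to contain orbits with a given forward endpoint, while the topology of the sphere forces a whole interval of them.

\section{Foliations and good lifts}\label{s.fol}

By Theorems~\ref{t.noncompact} and~\ref{t.novikov}, center-stable and center-unstable leaves are properly embedded separating planes, and no transversal meets one of them twice.

\subsection{Local structure}

\begin{lemma}\label{l.local}
\begin{enumerate}[label=\rm(\alph*)]
\item A stable leaf meets a center-unstable leaf, and hence a center leaf, at most once. An unstable leaf meets a center-stable leaf at most once.
\item For each of the five foliations, points of the same leaf that are close in $\mt$ are uniformly close in the leaf.
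\item Stable and center leaves are properly embedded lines. For each $R$ there is $C(R)$ such that each of them meets any ball of radius $R$ in a set of length at most $C(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (a) holds by transversality. Let $y,z$ be close in $\mt$. If $z\in L(y)$, the local unstable arc through $y$ meets the center-stable plaque of $z$, and by (a) it does so at $y$. If $z\in s(y)$, the local stable arc through $y$ meets the center-unstable plaque of $z$, necessarily at $z$. If $z\in c(y)$, then $y,z$ lie in one center-stable plaque, where the local center arc through $y$ meets $s(z)$, necessarily at $z$. This and symmetry give (b).

A ball of radius $R$ is covered by a bounded number of small sets, so (b) gives the length bound, and hence properness. Stable leaves are not circles, since $f$ contracts them. A center circle in a plane $L(y)$ would be crossed twice by a stable leaf.
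\end{proof}

\begin{lemma}\label{l.cont}
Let $y_n\to y$ and $z_n\to z$, with $z_n\in L(y_n)$ and $z\in L(y)$.
\begin{enumerate}[label=\rm(\alph*)]
\item The distances from $y_n$ to $z_n$ in $L(y_n)$ are bounded.
\item If $c(y)$ meets $s(z)$ at $w$, then for large $n$ the leaf $c(y_n)$ meets $s(z_n)$ at a point $w_n$. The center arcs $[y_n,w_n]$ and stable arcs $[z_n,w_n]$, and their lengths, converge to those of $[y,w]$ and $[z,w]$.
\end{enumerate}
\end{lemma}

\begin{proof}
A path from $y$ to $z$ in $L(y)$ lifts to paths of bounded length in $L(y_n)$ that start at $y_n$ and end near $z_n$. Lemma~\ref{l.local}(b) gives (a). For (b), follow $[y,w]$ along $c(y_n)$ and $[z,w]$ along $s(z_n)$. This gives two points of $L(y_n)$ that tend to $w$. By Lemma~\ref{l.local}(b) they lie in a common small plaque, in which their center and stable arcs cross.
\end{proof}

\begin{lemma}\label{l.loops}
For each $R$ there is $R'$ such that a loop of length at most $R$ in a center-stable leaf can be contracted in that leaf within distance $R'$ of its base point.
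\end{lemma}

\begin{proof}
Given $y$, take a compact disc in $L(y)$ whose interior contains the closed leafwise $R$-ball about $y$. Thicken it to a compact set foliated as a product by discs. For $y'$ near $y$, the leafwise $R$-ball about $y'$ lies in one of these discs. So $R'$ exists locally, and globally because $M$ is compact.
\end{proof}

\subsection{The dichotomy}\label{ss.dicho}
A \emph{half-space} is a component of the complement of a center-stable leaf.

\begin{lemma}\label{l.halfspace}
Every half-space $H$ meets $\ft(H)$.
\end{lemma}

\begin{proof}
Coorient the lifted foliation so that $H$ is the positive side of its boundary. Write $p<q$ if a positive transversal runs from $L(p)$ to $L(q)$. This is a strict partial order, and the sets $U_p=\{q: p<q\}$ are open.

Let $Q$ be a path from a point $y$ to $\ft y$. It has a minimal point $q$. Otherwise finitely many sets $U_{p_i}$ with $p_i\in Q$ would cover $Q$, yet none could contain a minimal element of $\{p_i\}$. A leaf slightly below $q$ therefore misses $Q$, and has $Q$ on its positive side. By Theorem~\ref{t.novikov}, a deck transformation $\gamma$ takes that side into $H$. Then $H$ contains both $\gamma y$ and $\ft(\gamma y)=\gamma\ft y$.
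\end{proof}

Let $\Lambda^{\cs}\subset\mt$ be the union of the fixed center-stable leaves, and define $\Lambda^{\cu}$ likewise. These sets are invariant under $\ft$ and under the deck group.

\begin{proposition}\label{p.dicho}
The set $\Lambda^{\cs}$ is closed. If it is empty, then $\cW^{\cs}$ is $\R$-covered and uniform, and $\ft$ translates its leaf space.
\end{proposition}

\begin{proof}
Let $L$ be a leaf that is not fixed, and let $H$ be its \emph{lower side}, the one not containing $\ft(L)$. The connected set $\overline H$ meets $\ft(H)$ but not its boundary, so $\overline H\subset\ft(H)$. Put $S=\ft(H)\setminus H$. The iterates of $S$ are saturated and pairwise disjoint, and their union
\[ \Omega(L)=\bigcup_{k\in\ZZ}\ft^k(H)\setminus\bigcap_{k\in\ZZ}\ft^k(H) \]
is an open neighborhood of $L$ that contains no fixed leaf. Thus $\Lambda^{\cs}$ is closed.

By Lemma~\ref{l.halfspace}, $S$ contains no half-space. So every leaf in $S\setminus L$ separates $L$ from $\ft(L)$, and its lower side lies between $H$ and $\ft(H)$. It follows that the lower sides of the leaves in $\Omega(L)$ are totally ordered by inclusion, and that $\Omega(L')=\Omega(L)$ for every leaf $L'\subset\Omega(L)$.

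If $\Lambda^{\cs}$ is empty, the open sets $\Omega(L)$ partition $\mt$, so there is only one. Any two leaves are then separated by a third. The leaf space is therefore Hausdorff, hence a line, and $\ft$ acts on it without fixed points. Finally, if $L'$ lies between $\ft^{-n}(L)$ and $\ft^n(L)$, then every point of $L$ is within $nK_0$ of $L'$. This gives uniformity.
\end{proof}

\section{Center dynamics in fixed leaves}\label{s.center}

This section proves the following.

\begin{proposition}\label{p.center}
Every center leaf contained in $\Lambda^{\cs}$ is fixed.
\end{proposition}

Since $\Lambda^{\cs}$ is closed, Lemma~\ref{l.cont}(a) gives a constant $K$ such that every $y\in\Lambda^{\cs}$ is joined to $\ft y$ by a path of length at most $K$ in $L(y)$. In this section $L$ is a fixed center-stable leaf. Each stable leaf in $L$ separates it into two open \emph{half-planes}.

\subsection{Coarse contraction}
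Suppose that a stable leaf $s$ passes between $y$ and $\ft y$. Then the orbit of $y$ stays near the iterates of $s$, and we want the contraction of $s$ to hold it near a single orbit. The difficulty is that $s$ might fold back on itself, so that $y$ has no well-defined position along $s$. We use a parity count in place of a position.

\begin{lemma}\label{l.parity}
Let $s\subset L$ be a stable leaf, let $x\in s$, and let $Q\subset L$ be a bounded set such that $s$ separates $y$ from $\ft y$ in $L$ for every $y\in Q$. Then
\[ \sup\{d(\ft^kx,\ft^ky): k\ge0,\ y\in Q\}<\infty. \]
\end{lemma}

\begin{proof}
Fix $y\in Q$ and put $x_k=\ft^kx$, $y_k=\ft^ky$ and $s_k=\ft^k(s)$. Join $y_k$ to $y_{k+1}$ by a path $\alpha_k$ in $L$ of length at most $K$. Its endpoints lie on opposite sides of $s_k$.

For $a\in s_k\setminus\{x_k\}$, let $r(a)$ be the ray of $s_k$ that starts at $a$ and does not contain $x_k$. If $a\notin\alpha_k$, the mod $2$ intersection number $\alpha_k\cdot r(a)$ in the plane $L$ is defined. It is unchanged by homotopies of $\alpha_k$ that fix the endpoints and avoid $a$. Consider the open subset
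\[ E_k=\{a\in s_k\setminus(\alpha_k\cup\{x_k\}): \alpha_k\cdot r(a)=1\} \]
of $s_k$, and let $|E_k|$ be its length.

We first bound $|E_k|$. The paths $\ft(\alpha_k)$ and $\alpha_{k+1}$ have the same endpoints and uniformly bounded length. By Lemma~\ref{l.loops} they are homotopic in $L\cap B_k$, relative to their endpoints, where $B_k$ is a ball whose radius $R$ is independent of $k$ and $y$. So for $a\in s_{k+1}\setminus\{x_{k+1}\}$ outside $B_k$,
\[ \alpha_{k+1}\cdot r(a)=\ft(\alpha_k)\cdot r(a)=\alpha_k\cdot r(\ft^{-1}a). \]
Hence $E_{k+1}\subset\ft(E_k)\cup(s_{k+1}\cap B_k)$, and Lemma~\ref{l.local}(c) gives
\[ |E_{k+1}|\le\lambda|E_k|+C(R). \]
As $s$ is properly embedded, some compact arc of $s$ contains $x$ and all points of $s$ within distance $K$ of $Q$. This arc contains $E_0$. So there is $m$, independent of $y$, with $|E_k|<m$ for all $k\ge0$.

Now let $\sigma$ be the arc of $s_k$ of radius $m$ about $x_k$. If $\alpha_k$ missed $\sigma$, then $\alpha_k\cdot r(a)$ would be constant on each half of $\sigma\setminus\{x_k\}$, and the two values would add up to $\alpha_k\cdot s_k=1$. One half would then lie in $E_k$, contradicting $|E_k|<m$. So $\alpha_k$ meets $\sigma$, and $d(x_k,y_k)\le m+K$.
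\end{proof}

\subsection{Crossing bands}

\begin{lemma}\label{l.holonomy}
Let $J$ be a compact center arc whose forward iterates have bounded length. A center leaf that meets the stable leaf of one point of $J$ meets the stable leaf of every point of $J$.
\end{lemma}

\begin{proof}
Let $p,q\in J$ and $w\in s(q)$. We must show that $c(w)$ meets $s(p)$. Choose deck transformations $\gamma_k$ so that, with $g_k=\gamma_k\ft^k$ and along a subsequence, $g_kp\to p_\infty$ and $g_kq\to q_\infty$. The length bound gives $p_\infty\in c(q_\infty)$, and stable contraction gives $g_kw\to q_\infty$. By Lemma~\ref{l.cont}(b), $c(g_kw)$ meets $s(g_kp)$ for some large $k$. Now apply $g_k^{-1}$.
\end{proof}

A \emph{band} is a non-empty, open, connected union $W$ of stable leaves in $L$. Its closure is also a union of stable leaves. Moreover,
\begin{equation}\label{e.convex}
\text{the interior of a center arc with endpoints in $\overline W$ lies in $W$.}
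\end{equation}
Indeed, the stable leaf through an interior point separates the two endpoints, so it meets the connected set $W$.

\begin{lemma}\label{l.band}
Let $W$ be a band, and suppose that one stable leaf separates $y$ from $\ft y$ for all $y\in W$. Then a center leaf that meets $\overline W$ meets every stable leaf in $\overline W$.
\end{lemma}

\begin{proof}
Let $c$ be the center leaf. Since $\overline W$ is connected, it suffices to show that $c$ meets $s(p)$ if and only if it meets $s(q)$, whenever $p,q\in\overline W$ are close. Sliding $q$ along its stable leaf, we may assume that $p,q$ bound a center arc $J$. By \eqref{e.convex} and Lemma~\ref{l.parity}, the forward iterates of $J$ have bounded diameter. By Lemma~\ref{l.local}(c) they have bounded length, so Lemma~\ref{l.holonomy} applies.
\end{proof}

\subsection{Finding fixed center leaves}\label{ss.returns}
The next lemma is the analogue of Lemma~\ref{l.halfspace} inside a leaf.

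\begin{lemma}\label{l.halfplane}
Every half-plane $H\subset L$ meets $\ft(H)$.
\end{lemma}

\begin{proof}
We first show that every center leaf $c$ in a fixed leaf $L$ contains points $a,b$ with $b\in s(\ft a)$. If not, the band $W=\bigcup_{a\in c}s(a)$ is disjoint from $\ft(W)$. Let $W'$ be the component of $L\setminus\overline W$ that contains $\ft(W)$. It is a band, and its boundary contains a stable leaf $s\subset\partial W$. By \eqref{e.convex}, each of $W$ and $W'$ contains an initial open segment of the center ray leaving a given point of $s$ on its side. As $W$ and $W'$ are disjoint, they lie on opposite sides of $s$. So $s$ separates $y$ from $\ft y$ for every $y\in W$, and $c$ meets $s$ by Lemma~\ref{l.band}. This contradicts $s\subset\partial W$.

Next, there is $T$ such that for every $y\in\Lambda^{\cs}$ one can find such points $a,b\in c(y)$ within center distance $T$ of $y$. It is enough to check this locally. If $y_n\to y$ in $\Lambda^{\cs}$, follow the arc $[y,a]$ along $c(y_n)$ to get points $a_n\to a$. Lemma~\ref{l.cont}(b), with $z_n=\ft a_n$, provides points $b_n\in c(y_n)\cap s(\ft a_n)$ at bounded center distance from $y_n$.

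Finally, a center leaf that crosses $\partial H$ does so only once, so $H$ contains an infinite center ray. Take $y$ on this ray at center distance more than $T$ from its origin. Then $a,b\in H$, and $\ft a\in s(b)\subset H$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.center}]
Let $y\in\Lambda^{\cs}$ and $s=s(y)$. We claim that $c(y)$ meets $\ft^{-1}(s)$. This is clear if $s$ is fixed. Otherwise let $H$ be the half-plane bounded by $s$ that does not contain $\ft(s)$. By Lemma~\ref{l.halfplane}, the connected set $\overline H$ meets $\ft(H)$, and it misses the boundary of $\ft(H)$. So $\overline H\subset\ft(H)$. The strip $W=H\setminus\ft^{-1}(\overline H)$ between $\ft^{-1}(s)$ and $s$ is then a band, and $s$ separates $z$ from $\ft z$ for every $z\in W$. The claim follows from Lemma~\ref{l.band}.

Thus $c(\ft y)$ meets $s(y)$, at a unique point. Let $D(y)$ be the stable distance from $y$ to this point. The function $D$ is deck-invariant, and it is continuous on $\Lambda^{\cs}$ by Lemma~\ref{l.cont}(b), so it is bounded. Since $D(\ft y)\le\lambda D(y)$ and $\ft(\Lambda^{\cs})=\Lambda^{\cs}$, we get $\sup D\le\lambda\sup D$. Hence $D=0$, that is, $y\in c(\ft y)$.
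\end{proof}

\section{Proof of Theorem~\ref{C}}\label{s.C}

A fixed center leaf lies in a fixed center-unstable leaf, so Proposition~\ref{p.center} gives $\Lambda^{\cs}\subset\Lambda^{\cu}$. Applying it to $f^{-1}$ gives the reverse inclusion. The set $\Lambda^{\cs}=\Lambda^{\cu}$ is saturated by two transverse foliations, so it is open. It is also closed, so it is $\emptyset$ or $\mt$. In the first case Proposition~\ref{p.dicho}, applied to $f$ and to $f^{-1}$, gives (ii).

In the second case every center leaf is fixed, and we prove (i). If $\ft$ fixed a point, it would preserve the unstable leaf through that point. It would then fix that leaf pointwise by Lemma~\ref{l.local}(a), which is absurd. So the center arc $[y,\ft y]$ has positive length $\tau(y)$. By Lemma~\ref{l.cont}(b), with $z_n=\ft y_n$, this arc depends continuously on $y$. Thus $\tau$ and the initial unit tangent vector of the arc are continuous and deck-invariant. Let $\Phi$ be the unit speed flow along the center foliation in this direction. Then $f(x)=\Phi_{\tau(x)}(x)$ on $M$, and $\Phi$ preserves the leaves of $\cW^{\cs}$ and $\cW^{\cu}$.

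It remains to check Definition~\ref{d.anosov}, and by symmetry we need only do so in a center-stable leaf $L$. A compact center arc lies in some $[y,\ft^ny]$, so its iterates have length at most $n\max\tau$. By Lemma~\ref{l.holonomy} and connectedness, every center leaf in $L$ meets every stable leaf in $L$.

For distinct center leaves $c,c'\subset L$, sliding along stable leaves is therefore a homeomorphism $\psi\colon c\to c'$. It commutes with $\ft$, so it preserves the flow orientation. The stable distance $\rho(z)$ from $z$ to $\psi(z)$ is positive and continuous, and $\rho(\ft z)\le\lambda\rho(z)$. So $\rho$ tends to $0$ at the forward end of $c$, which gives (1). It tends to $\infty$ at the backward end. By Lemma~\ref{l.local}(b) there is a uniform $\eps>0$ such that $d(z,c')\le\eps$ implies $\rho(z)\le1$, and this gives (2). \qed

\section{Proof of Theorem~\ref{A}}\label{s.seifert}

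\subsection{Translations}\label{ss.height}
Suppose that $\ft$ is in case (ii) of Theorem~\ref{C}. Identify the center-stable leaf space with $\R$ so that $\ft$ acts by $t\mapsto t+1$, and call the projection $\eta\colon\mt\to\R$ the \emph{height}. Deck transformations act on $\R$ by homeomorphisms that commute with $t\mapsto t+1$. In particular they are increasing.

\begin{lemma}\label{l.nomeasure}
No non-zero locally finite measure on $\R$ is invariant under the deck group.
\end{lemma}

\begin{proof}
Let $\mu$ be such a measure. An atom would have a locally finite orbit, and would give a compact leaf in $M$. So $\mu$ has no atoms. As $M$ is compact, $\mu(\eta(\sigma))$ then tends to $0$ uniformly with the length of an unstable arc $\sigma$. Any compact interval $I$ is covered by finitely many sets $\eta(\sigma)$. Applying $\ft^{-k}$ to these arcs shows that $\mu(I-k)\to0$ as $k\to+\infty$.

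On the other hand, there is $a$ such that every orbit of the deck group meets $[-a,a]$. Take an integer $n$ with $\mu([a-n,n-a])>0$, and let $I=[-n,n]$. For each integer $k$, choose $\gamma$ with $\gamma(-k)\in[-a,a]$. Then
\[ \gamma(I-k)=[\gamma(-k)-n,\gamma(-k)+n]\supset[a-n,n-a], \]
so $\mu(I-k)$ is bounded away from $0$. This is a contradiction.
\end{proof}

\subsection{Changing the lift}
Let $M$ be Seifert and let $\ft$ be a good lift. By Theorem~\ref{C} we may assume that we are in the setting of \S\ref{ss.height}. Since $\mt$ is not compact, a regular fiber generates an infinite cyclic normal subgroup $\langle\delta\rangle$ of $\pi_1(M)$. Let $\theta=\lim_n\delta^n(0)/n$ be the translation number of $\delta$ on $\R$. Inverting $\delta$ if necessary, assume $\theta\ge0$. Translation numbers are invariant under conjugation, so if $\theta>0$ then $\delta$ is not conjugate to $\delta^{-1}$ and is central.

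\emph{Suppose $\theta=p/q$ with $p,q$ positive integers.} Then $\delta^{-q}\ft^p$ is a good lift of $f^p$. It has translation number $0$, so it fixes a center-stable leaf. By Theorem~\ref{C}, $f^p$ is a discretized Anosov flow. We now exclude the other values of $\theta$.

\emph{Suppose $\theta$ is irrational.} Then $\delta$ has a unique invariant probability measure on $\R/\ZZ$. As $\delta$ is central, every deck transformation preserves this measure. Its lift to $\R$ contradicts Lemma~\ref{l.nomeasure}.

\emph{Suppose $\theta=0$.} Then $\delta$ preserves a leaf $L$. The union of the leaves preserved by $\delta$ is closed. Because $\gamma\delta\gamma^{-1}=\delta^{\pm1}$ for all $\gamma$, this set is deck-invariant, and so is the leafwise distance from $y$ to $\delta y$ on it. By Lemma~\ref{l.cont}(a) this distance is bounded. So every point of the complete open annulus $A=L/\langle\delta^2\rangle$ lies on an essential loop of bounded length. All these loops meet a minimizing line joining the two ends of $A$, so $A$ lies within bounded distance of that line. Hence $A$, and the leaf of $\cW^{\cs}$ that it covers, have at most linear growth. By Theorem~\ref{t.plante}, $\cW^{\cs}$ has a transverse invariant measure. Its lift to $\R$ contradicts Lemma~\ref{l.nomeasure}. \qed

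\section{Translations in hyperbolic manifolds}\label{s.hyp}

Let $M$ be hyperbolic. By Mostow rigidity, after passing to an iterate we may assume that $f$ has a good lift $\ft$. By Theorem~\ref{C}, proving Theorem~\ref{B} amounts to ruling out the setting of \S\ref{ss.height}, so we assume that setting. From now on $d$ and $K_0$ refer to the hyperbolic metric on $\mt=\mathbb H^3$, and $S^2$ is the sphere at infinity.

\subsection{Endpoints of orbits}
A deck transformation changes the difference of two heights by less than $1$. It can also move any pair of points at distance at most $1$ into a fixed compact set. So there is $C$ such that
\begin{equation}\label{e.lip}
|\eta(x)-\eta(y)|\le C\,(d(x,y)+1)\qquad\text{for all }x,y\in\mt.
\end{equation}
Since $\eta(\ft^kx)=\eta(x)+k$, it follows that
\[ |k|/C-1\le d(x,\ft^kx)\le K_0|k|. \]
Thus the orbits of $\ft$ are uniform quasigeodesics. By the Morse lemma the limits
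\[ e^\pm(x)=\lim_{k\to\pm\infty}\ft^kx\in S^2 \]
exist locally uniformly in $x$. The maps $e^\pm$ are therefore continuous. They are also deck-equivariant and $\ft$-invariant. Their images $Z^\pm$ are path-connected, and they are dense in $S^2$ because the deck group acts minimally there.

The sets $Z^+$ and $Z^-$ are disjoint. Indeed, if $e^+(x)=e^-(y)$, the forward orbit of $x$ stays within bounded distance of the backward orbit of $y$. Heights tend to $+\infty$ along the first and are bounded above along the second, contrary to \eqref{e.lip}.

Say that a center-stable leaf \emph{sees} $\xi\in S^2$ if it contains a point $x$ with $e^+(x)=\xi$. The next two lemmas contradict each other, which proves Theorem~\ref{B}.

\subsection{The contradiction}

\begin{lemma}\label{l.finite}
For every $\xi\in S^2$, an interval of length $1$ in the leaf space contains only finitely many leaves that see $\xi$.
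\end{lemma}

\begin{proof}
Let $x,y$ lie in distinct leaves of the interval, with $e^+(x)=e^+(y)=\xi$. We show that there are $\eps,R>0$, independent of $x$ and $y$, such that
\begin{equation}\label{e.packing}
\eps\le d(\ft^kx,\ft^ky)\le R\qquad\text{for all large }k.
\end{equation}
This suffices, since the number of $\eps$-separated points in a ball of radius $R$ is bounded.

The two forward orbits stay uniformly close to geodesic rays ending at $\xi$, and these rays are asymptotic. So there is a uniform $R_1$ such that, for each large $k$, the point $\ft^kx$ is within $R_1$ of some $\ft^jy$. By \eqref{e.lip}, $|k-j|\le C(R_1+1)+1$. This gives the upper bound.

Choose $\eps$ so that, whenever $d(p,q)<\eps$, the unstable arc of radius $1$ about $p$ meets $L(q)$. If $d(\ft^kx,\ft^ky)<\eps$, pulling back shows that $L(y)$ meets the unstable arc of radius $\lambda^k$ about $x$. As $L(y)$ is closed and does not contain $x$, this fails for large $k$.
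\end{proof}

\begin{lemma}\label{l.interval}
Some $\xi\in S^2$ is seen by all the leaves in a non-empty open interval.
\end{lemma}

\begin{proof}
The set $Z^+$ contains no Jordan curve. Otherwise the dense connected set $Z^-$ would meet both sides of the curve without meeting the curve itself. So two distinct points of $Z^+$ are joined by a unique arc in $Z^+$, and every path between them in $Z^+$ contains that arc.

The map $e^+$ is not constant on every center-stable leaf. If it were, $Z^+$ would be the image of a compact set meeting all leaves with height in $[0,1]$. It would then be closed as well as dense, leaving no room for $Z^-$.

So there are $x,y$ in one leaf $L$ with $e^+(x)\neq e^+(y)$. Let $\xi$ be an interior point of the arc of $Z^+$ between them. Take unstable arcs $\sigma_x$ and $\sigma_y$ centered at $x$ and $y$, short enough that their images under $e^+$ miss $\xi$. Every leaf $L'$ near $L$ meets both arcs. Join $x$ to $y$ by a path that runs first in $\sigma_x$, then in $L'$, and then in $\sigma_y$. Its image under $e^+$ contains $\xi$, and only the part in $L'$ can account for this. So $L'$ sees $\xi$.
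\end{proof}

\appendix

\section{Quoted results}\label{app}

\begin{theorem}[Hertz--Hertz--Ures \cite{HHU}]\label{t.noncompact}
For a partially hyperbolic diffeomorphism of a closed $3$-manifold, an invariant foliation tangent to $E^{\mathrm s}\oplus E^{\mathrm c}$ or to $E^{\mathrm c}\oplus E^{\mathrm u}$ has no compact leaf.
\end{theorem}

\begin{theorem}[Novikov; see {\cite[Chapter 4]{Cal}} and \cite{CC}]\label{t.novikov}
Consider a $2$-dimensional foliation without compact leaves on a closed connected $3$-manifold $M$. Each leaf of its lift is a properly embedded plane that separates $\mt$ into two components, and it meets any transversal at most once. Given a coorientation of the lift and two leaves $L,L'$, there are a coorientation-preserving deck transformation $\gamma$ and a positive transversal from $L$ to $\gamma L'$.
\end{theorem}

The last assertion is the tautness of the foliation, in a cover of degree at most two where it is coorientable.

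\begin{theorem}[Plante \cite{Pl}; see also \cite{GP,CC}]\label{t.plante}
If a foliation of a compact manifold has a leaf of subexponential growth, then it has a non-zero holonomy-invariant transverse measure that is finite on compact transversals.
\end{theorem}

We also use the following textbook facts.
\begin{itemize}
\item If the universal cover of a closed Seifert manifold is not compact, a regular fiber generates an infinite cyclic normal subgroup \cite[\S3]{Sc}.
\item An increasing homeomorphism of $\R$ that commutes with $t\mapsto t+1$ has a fixed point if its translation number is $0$. The induced circle map is uniquely ergodic if that number is irrational \cite[Chapter 11]{KH}.
\item Every homeomorphism of a closed hyperbolic $3$-manifold has an iterate homotopic to the identity. This follows from Mostow rigidity \cite{BP}.
\item A quasigeodesic segment or ray in $\mathbb H^3$ lies within a Hausdorff distance of the geodesic with the same endpoints that depends only on its constants. This is the Morse lemma \cite[Chapter III.H]{BH}.
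\end{itemize}

\end{document}
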